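# On the Uniqueness of Asymptotic Profiles of Homogeneous Gradient Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rescaled solutions of the gradient flow of an absolutely $p$-homogeneous convex functional are known to accumulate only at eigenfunctions. We study whether they converge. In general they do not, even in $\mathbb R^3$. For one-homogeneous functionals with a coarea formula and an isoperimetric inequality we prove convergence for generic nonnegative data, without any compactness assumption: after adding to the datum any positive constant outside a countable set, the rescaled solution converges strongly to a multiple of the characteristic function of a calibrable set. For the total variation flow in dimension at most seven we also treat data of arbitrary sign, and prove convergence unless the distribution of values of the profiles has an absolutely continuous part.

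## 1 Introduction

We consider the gradient flow
$$\partial_t u+\partial J(u)\ni0,\qquad u(0)=f,\tag{GF}$$
of a convex, lower semi-continuous and absolutely $p$-homogeneous functional $J$ on a Hilbert space $\mathcal H$. Our model example, with $p=1$, is the total variation flow
$$\partial_tu=\operatorname{div}(Du/|Du|).$$

Bungert and Burger [9, Thms. 2.3, 2.4] proved that, for coercive $J$, every strong accumulation point of the rescaled solution at the extinction time is an eigenfunction of $\partial J$. Such accumulation points are called *asymptotic profiles*. Their existence is obtained from a compactness assumption [9, Thm. 2.5], and the convergence holds along subsequences. This leaves open whether the solution has a definite shape when it vanishes.

Subsequential convergence for the total variation flow goes back to Andreu, Caselles, Díaz and Mazón [3]. It was extended to one-homogeneous functionals in [11] and to metric measure spaces in [16]; see [10] for a survey. Full convergence is known when the flow can be described explicitly, for instance in one dimension [7] and for characteristic functions of convex sets in the plane [2]. Uniqueness of the profile for nonnegative data in an ordered space is asserted in [9, Thm. 2.6], but we will see that it fails in this generality. We know of no other general uniqueness result for the total variation flow in dimension $n\ge2$. The standard tools are not available there. The functional is not analytic, and its eigenfunctions come in continuous families, such as the translates of a ball.

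### 1.1 Main Contributions and Outline

Section 2 treats abstract functionals. Theorem 2.1 shows that for every $p\geq1$ the normalized solution can fail to converge for an open set of positive data. For $p<2$ this happens even for an order-preserving flow.

We then turn to functionals with a coarea formula. Our main result, Theorem 2.5, states that for $f\ge0$ and all but countably many $\eta>0$, the solution with datum $f+\eta$ satisfies
$$\frac{u(t)}{T-t}\to\frac{P(E)}{\mu(E)}1_E\qquad\text{as }t\uparrow T.$$
Here $T$ is the extinction time, $P(E)=J(1_E)$, and $E$ is a set of positive measure. For these data the theorem removes both the compactness assumption and the subsequence from [9, Thm. 2.3], and it identifies the form of the profile. It covers the total variation flow in every dimension $n\geq2$, as well as weighted, anisotropic and fractional variants.

Section 3 deals with arbitrary data for the total variation flow. Profiles exist for all $f\in L^2\cap L^n$, also on $\mathbb R^n$, and they all have the same distribution of values. For $n\le7$, Theorem 3.5 shows that a level set converges whenever this distribution has density zero at its level. In particular, a profile with countably many values is the only profile.

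We do not prove uniqueness for every datum of the total variation flow. The remaining cases are listed at the end.

### 1.2 Setup and Assumptions

Except in Section 2.1, $\mathcal H=L^2(X,\mu)$ for a $\sigma$-finite measure $\mu$, and $J:\mathcal H\to[0,\infty]$ is convex, lower semi-continuous and densely defined, with $J(0)=0$. For $\mu(F)<\infty$ we put $P(F):=J(1_F)$. We assume the coarea formula
$$J(u)=\int_0^\infty P(\{u>\tau\})+P(\{u<-\tau\})\,d\tau\tag{C}$$
and, for some $q\in[2,\infty)$ and $c_0>0$, the isoperimetric inequality
$$P(F)\ge c_0\,\mu(F)^{1-1/q}.\tag{I}$$
For $q=2$, (I) is equivalent to the coercivity $\|u\|\le CJ(u)$ used in [9]. The total variation satisfies it with $q=n$. It does not imply compactness, as the example $P(F)=\sqrt{\mu(F)}$ on a non-atomic space shows.

Throughout, $0\neq f\in L^2\cap L^q$ and $u(t)=S_tf$. By [8, Thms. 3.1, 3.2], $\zeta(t):=-\partial_t^+u(t)$ is the element of minimal norm in $\partial J(u(t))$ for every $t>0$. Moreover, $\zeta$ is right-continuous, $\|\zeta\|$ is non-increasing, and $\frac{d}{dt}J(u)=-\|\zeta\|^2$ almost everywhere. We put
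$$w(t):=\frac{u(t)}{T-t},$$
which is the rescaling of [9] divided by $T$. A *profile* is a strong accumulation point of $w(t)$ as $t\uparrow T$. Standard consequences of (C) are collected in the Appendix.

## 2 Analysis of the Asymptotic Behavior

### 2.1 Non-Uniqueness for General Functionals

We transplant the spiralling gradient flow of Palis and de Melo [20], in the explicit form of [1], to the sphere. Spiralling orbits of non-homogeneous convex functions were constructed in [6, 13].

**Theorem 2.1 (Non-uniqueness).** *For every $p\ge1$ there are a coercive, convex, absolutely $p$-homogeneous $J$ on $\mathbb R^3$ and a nonempty open set of data in $(0,\infty)^3$ for which the accumulation points of $u(t)/|u(t)|$ at the extinction time form a circle. For $p<2$ the flow can be chosen order-preserving.*

*Proof.* In polar coordinates $(\rho,\vartheta)$ let
$$h=\frac1{1-\rho},\qquad g=\frac{\rho^2h'^2}{1+\rho^2h'^2},\qquad V=\chi(\rho)\,e^{-h}\big(1-g\sin(\vartheta-h)\big)$$
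for $\rho<1$, and $V=0$ for $\rho\ge1$. Here $\chi\geq0$ is smooth, vanishes near $0$, and equals $1$ for $\rho\ge1/2$. Then $V\ge0$ is smooth.

On the spiral $\vartheta=h(\rho)$, $\rho\geq1/2$, the field $-\nabla V$ gives $\dot\rho=e^{-h}h'(1-g)$ and $\dot\vartheta=e^{-h}g/\rho^2=h'\dot\rho$. So the spiral is an orbit. Where $\partial_\vartheta V=0$ we have $e^h\partial_\rho V=-h'(1\mp g)\mp g'$. This is negative on some interval $\rho_0\le\rho<1$, since $g'\geq0$ is bounded.

An orbit starting in the open set $\{\rho_0<\rho<1,\ V<\min_{\rho=\rho_0}V\}$ stays in the annulus, which contains no critical points. Hence $\rho\to1$. As the orbit cannot cross the spiral, $\vartheta\to\infty$, and it accumulates on the whole unit circle.

Move $V$ by a conformal chart into a small cap of $S^2\cap(0,\infty)^3$; this preserves orbits. Extend it by zero to the octant and then by reflections to $S^2$. For small $\varepsilon>0$, the function $N(u)=|u|(1+\varepsilon V(u/|u|))\geq|u|$ is a norm that is monotone in each $|u_i|$. Put
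$$J=N^p/p\quad(p\ge2),\qquad J(u)=\big(N(u_+)^p+N(u_-)^p\big)/p\quad(p<2).$$
In the positive octant and in the time $d\sigma=N(u)^{p-1}|u|^{-1}dt$, the direction $\hat u=u/|u|$ satisfies
$$\frac{d\hat u}{d\sigma}=-\varepsilon\nabla_{S^2}V(\hat u),\qquad\frac{d}{d\sigma}\log|u|=-1-\varepsilon V(\hat u).$$
So extinction corresponds to $\sigma\to\infty$, and the first claim follows.

For $p<2$ and $i\ne j$ we have $\partial_i\partial_j|u|^p<0$ in the open octant. The same holds for $N^p$ if $\varepsilon$ is small, because $V$ is supported away from the coordinate planes. Therefore $J(u\wedge v)+J(u\vee v)\le J(u)+J(v)$ on $\mathbb R^3$. This implies order preservation as in Proposition A.2. ∎

For $p\neq2$ the rescaled solution of [9] has norm bounded above and below, so it has infinitely many profiles. The proof of [9, Thm. 2.6] for $p\le2$ replaces $J$ by a power of $J$, and the flow of this power need not preserve order.

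### 2.2 Dissipation Analysis

From now on (C) and (I) hold. The following lemma adapts arguments from [3, 9, 11].

**Lemma 2.2 (Bounds and dissipation).** *We have $T<\infty$, and $u(t)\in L^\infty$ for $t>0$. There is $M$ such that $|\zeta(t)|,|w(t)|\le M$ for $T/2\le t<T$. As $t\uparrow T$,*
$$\|\zeta(t)-w(t)\|\to0,\qquad\|w(t)\|\to\lambda_*>0.$$
*For every $\tau>0$, the integrals $\int(\pm w(t)-\tau)_+\,d\mu$ are non-increasing in $t$.*

*Proof.* Let $0<t<T$, and let $E=\{\pm u(t)>\tau\}$, $\tau>0$, have positive measure. By Proposition A.1, (I) and Hölder's inequality,
$$c_0\mu(E)^{1-1/q}\le P(E)=\Big|\int_E\zeta(t)\Big|\le\|\zeta(t)\|_{L^q(E)}\,\mu(E)^{1-1/q}.\tag{2.1}$$
Since $\|\zeta(t)\|_q\le2\|f\|_q/t$ by Proposition A.2, we get $T\le2\|f\|_q/c_0$. Inequality (2.1) also bounds $\mu(E)$ from below independently of $\tau$, so $u(t)$ is bounded.

Proposition A.2, applied from time $T/4$, now bounds $\zeta$ on $[T/2,T)$. It also bounds $w(t)=\frac1{T-t}\int_t^T\zeta$. By (2.1), $c_0^q\le M^{q-2}\|\zeta(t)\|^2$, and so $\lambda_*:=\lim_{t\uparrow T}\|\zeta(t)\|>0$.

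The identities $J(u(t))=\int_t^T\|\zeta\|^2$ and $\|u(t)\|^2=2\int_t^TJ(u)$ give $\langle\zeta,w\rangle=J(w)\to\lambda_*^2$ and $\|w\|^2\to\lambda_*^2$. Hence $\|\zeta-w\|\to0$.

In the time $s=-\log(T-t)$ we have
$$\partial_sw=w-\zeta,\qquad\zeta\in\partial J(w).\tag{2.2}$$
As an average of subgradients, $w$ lies in $\partial J(0)$. With $E=\{w>\tau\}$ we conclude that $\frac d{ds}\int(w-\tau)_+=\int_Ew-P(E)\le0$ almost everywhere. The same argument applies to $-w$. ∎

**Corollary 2.3 (Equimeasurability).** *Every profile satisfies $0\neq w_*\in\partial J(w_*)$. For $\tau>0$, the numbers $m_\pm(\tau):=\mu(\{\pm w_*>\tau\})$ do not depend on the profile.*

*Proof.* The graph of $\partial J$ is closed. Moreover, $\int_\tau^\infty m_\pm=\lim_{t\uparrow T}\int(\pm w(t)-\tau)_+$ for all $\tau>0$, and $m_\pm$ is right-continuous. ∎

### 2.3 Uniqueness for Generic Data

We call a set $A$ of finite measure *outward minimizing* if $P(F\cap A)\le P(F)$ for all $F$. Examples are $A=X$ if $\mu(X)<\infty$, and any bounded convex set for the total variation on $\mathbb R^n$.

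The next identity lets us read off the solutions for all data $f+\eta1_A$ from a single solution. Its proof combines the level-set structure of the resolvent [12] with the preservation of outward minimality, which is familiar from implicit schemes for mean curvature flow [14].

**Proposition 2.4 (Truncation).** *Let $A$ be outward minimizing, let $0\le g\in\mathcal H$ vanish outside $A$, and let $c>0$. Then $S_tg$ vanishes outside $A$, and*
$$S_tg=\big(S_t(g+c1_A)-c\big)_+\qquad\text{for all }t\ge0.$$

*Proof.* Fix $h>0$ and let $\mathcal R=(I+h\partial J)^{-1}$. Since $J(\varphi_+)\le J(\varphi)$, the resolvent $\mathcal R$ preserves nonnegativity. For $v\in\mathcal H$ and $b\ge0$ consider
$$G_{v,b}(\varphi)=hJ(\varphi)+\int\tfrac12\varphi^2-(v-b)\varphi\,d\mu,\qquad0\le\varphi\in\mathcal H.$$
Its unique minimizer is $\varphi_0=(\mathcal Rv-b)_+$. Indeed, $v-\mathcal Rv\in h\partial J(\varphi_0)$ by Proposition A.1. So $G_{v,b}(\varphi)\ge\int\frac12\varphi^2-(\mathcal Rv-b)\varphi$ with equality at $\varphi_0$, and $\varphi_0$ minimizes the last integrand pointwise.

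Let $u_k=\mathcal R^kg$ and $v_k=\mathcal R^k(g+c1_A)$. We claim that there are outward minimizing sets $A_k\subset A$ such that
$$v_k-c=u_k\ \text{ on }A_k,\qquad v_k-c\le0=u_k\ \text{ outside }A_k.$$
For $k=0$ take $A_0=A$.

Assume the claim for $k$. By (C), $J(\varphi1_{A_k})\le J(\varphi)$ for $\varphi\ge0$. Hence the minimizers of $G_{v_k,c}$ and $G_{u_k,0}$ both vanish outside $A_k$. On such functions the two functionals agree. Thus $(v_{k+1}-c)_+=u_{k+1}$, and $A_{k+1}:=\{u_{k+1}>0\}\subset A_k$.

The subgradient $\xi=(u_k-u_{k+1})/h\in\partial J(u_{k+1})$ is nonnegative outside $A_{k+1}$. Therefore
$$P(F\cup A_{k+1})\ge\int_{F\cup A_{k+1}}\xi\ge\int_{A_{k+1}}\xi=P(A_{k+1}).$$
Submodularity now gives $P(F\cap A_{k+1})\le P(F)$, which proves the claim.

It remains to take $h=t/k$ and let $k\to\infty$, using the exponential formula for $S_t$ [8, Ch. IV]. ∎

**Theorem 2.5 (Asymptotic profiles for generic data).** *Assume* (C) *and* (I). *Let $A$ be outward minimizing with $\mu(A)>0$, and let $0\le f\in L^q$ vanish outside $A$. For all but countably many $\eta>0$, the solution with datum $f+\eta1_A$ satisfies*
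$$\lim_{t\uparrow T}\frac{u(t)}{T-t}=\lim_{t\uparrow T}\zeta(t)=\lambda1_E\qquad\text{in }L^\ell\text{ for all }1\le\ell<\infty,$$
*where $\mu(E)>0$ and*
$$\lambda=\frac{P(E)}{\mu(E)}=\min_{F\subset E,\ \mu(F)>0}\frac{P(F)}{\mu(F)}.$$

*Proof.* It suffices to consider $0<\eta<\eta_0$ for a fixed $\eta_0$. Let $v(t)=S_t(f+\eta_01_A)\geq0$ and $\xi=-\partial_t^+v$. By Proposition 2.4, the solution with datum $f+\eta1_A$ is
$$u(t)=(v(t)-c)_+,\qquad c=\eta_0-\eta.$$
Let $T(\eta)\in(0,\infty)$ be its extinction time.

*Step 1: $T(\eta)$ is strictly increasing.* Let $\eta<\eta'<\eta_0$, $c'=\eta_0-\eta'$ and $0<t_0<T(\eta)$. Since $v(t_0)$ is bounded, there is $\varepsilon>0$ with
$$(v(t_0)-c')_+\ge(1+\varepsilon)(v(t_0)-c)_+.$$
Comparison and homogeneity give $T(\eta')-t_0\ge(1+\varepsilon)(T(\eta)-t_0)$.

*Step 2: exceptional times.* Call $t>0$ exceptional if $\|\xi(\cdot)\|$ is discontinuous at $t$, or if $t$ is a strict local minimum of $t'\mapsto\|v(t')\|_\infty+\alpha t'$ for some $\alpha\in\mathbb Q$. A monotone function has countably many discontinuities, and any function has countably many strict local minima. By Step 1, $T=T(\eta)$ is therefore non-exceptional for all but countably many $\eta$. Fix such an $\eta$.

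*Step 3: convergence.* Every weak accumulation point of $\xi(t)$ as $t\to T$ belongs to $\partial J(v(T))$ and has norm at most $\|\xi(T)\|$. So it equals the minimal element $\xi(T)$. As the norms converge, $\xi(t)\to\xi(T)$ strongly. Consequently, on both sides of $T$,
$$v(t)=v(T)+(T-t)\xi(T)+o(|T-t|)\qquad\text{in }L^2.\tag{2.3}$$
Since $u(T)=0$, we have $v(T)\le c$. Put $E=\{v(T)=c\}$. By dominated convergence, as $t\uparrow T$,
$$w(t)=\Big(\frac{v(T)-c}{T-t}+\xi(T)\Big)_++o(1)\to\xi(T)_+1_E\qquad\text{in }L^2.$$
The limit is nonzero by Lemma 2.2. Hence $\mu(E)>0$ and $\|v(T)\|_\infty=c$.

*Step 4: $\xi(T)$ is constant on $E$.* Otherwise there is $\alpha\in\mathbb Q$ such that both sets $E_\pm=E\cap\{\pm(\xi(T)-\alpha)>0\}$ have positive measure. Average (2.3) over $E_+$ for $t<T$ and over $E_-$ for $t>T$. This gives $\|v(t)\|_\infty>c+\alpha(T-t)$ for all $t\ne T$ near $T$. So $T$ is exceptional, a contradiction.

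Thus $w(t)\to\lambda1_E$ with $\lambda>0$, and $\zeta(t)$ has the same limit by Lemma 2.2. Both functions are uniformly bounded near $T$ and vanish outside $A$, which gives convergence in every $L^\ell$ with $\ell<\infty$. The formula for $\lambda$ follows from $\lambda1_E\in\partial J(1_E)$. ∎

**Example 2.6 (Exceptional values occur).** For the total variation on $\mathbb R^n$ let
$$w^\sharp=n1_{B_1}+\frac{n-1}{|x|}1_{B_2\setminus B_1}.$$
Let $z$ equal $-x$, $-x/|x|$ and $-2^{n-1}x/|x|^n$ on $B_1$, on $B_2\setminus B_1$ and outside $B_2$, respectively. Then $|z|\le1$, $-\operatorname{div}z=w^\sharp$ and $z\cdot Dw^\sharp=|Dw^\sharp|$. So $w^\sharp\in\partial J(w^\sharp)$, and $w^\sharp$ is its own profile. It has the form $f+\eta1_{B_2}$ with $f\geq0$ and $\eta>0$. Hence the exceptional set cannot be omitted from Theorem 2.5. The distribution of values of $w^\sharp$ has an absolutely continuous part.

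## 3 The Total Variation Flow

Let $n\ge2$, and let $\Omega$ be either $\mathbb R^n$ or a bounded open set that is convex or of class $C^2$. Functions in $L^2(\Omega)$ are extended by zero, and $J(u)=|Du|(\mathbb R^n)$. So (GF) is the Cauchy or the homogeneous Dirichlet problem, $P$ is the perimeter, and $q=n$. The datum $f\in L^2\cap L^n$ may change sign.

### 3.1 Existence of Profiles

**Proposition 3.1 (Existence).** *For $T/2\le t<T$, the functions $w(t)$ and $\zeta(t)$ vanish outside a fixed ball $B_R$, and the $w(t)$ form a relatively compact set in $L^2$.*

*Proof.* Since $w$ and $J(w)$ are bounded, it suffices to bound the supports when $\Omega=\mathbb R^n$. Let $t_0=T/4$, $\zeta=\zeta(t_0)\in L^n$ and $E=\{\pm u(t_0)>\tau\}$ with $\tau>0$. Choose $R_0$ with $\|\zeta\|_{L^n(\mathbb R^n\setminus B_{R_0})}\le c_0/2$. Then
$$c_0|E|^{1-1/n}\le P(E)\le\|\zeta\|_{L^1(B_{R_0})}+\tfrac{c_0}2|E|^{1-1/n},$$
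so $|E|$ is bounded independently of $\tau$.

Let $V(\rho)=|E\setminus B_\rho|$. For almost every $\rho>R_0$,
$$P(E)\le P(E\cap B_\rho)+\tfrac{c_0}2V^{1-1/n},\qquad P(E\cap B_\rho)+P(E\setminus B_\rho)=P(E)-2V'.$$
Together with (I) for $E\setminus B_\rho$, this gives $-V'\ge\frac{c_0}4V^{1-1/n}$. So $V$ vanishes beyond a radius $R$ independent of $\tau$.

Thus $u(t_0)$ is bounded and supported in $B_R$. We conclude by comparison with the solutions $\pm(\|u(t_0)\|_\infty-n(t-t_0)/R)_+1_{B_R}$ from [4]. ∎

### 3.2 Geometry of the Level Sets

From now on $n\le7$. We use the time $s$ of (2.2), restricted to $t\geq T/2$, so that $|\partial_sw|\le2M$. Write $E_\tau(s)=\{w(s)>\tau\}$ and $m=m_+$.

Our domains satisfy $P(F\cap\Omega)\le P(F)+\Lambda_0|F\setminus\Omega|$ for some $\Lambda_0$. For convex $\Omega$ this holds with $\Lambda_0=0$. In the $C^2$ case it follows from the divergence theorem on $F\setminus\Omega$, applied to an extension of the normal. By Proposition A.1, every level set $E$ of $w(s)$ or of a profile, at a positive level, is then a *$\Lambda$-minimizer* with $\Lambda=\max(M,\Lambda_0)$:
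$$P(E)\le P(F)+\Lambda|E\Delta F|\qquad\text{for all bounded }F\subset\mathbb R^n.\tag{3.1}$$
We use the following regularity theory [19, Chs. 21, 26, 28]. For $n\le7$, $\Lambda$-minimizers have $C^1$ boundaries. If $\Lambda$-minimizers contained in $B_R$ converge in $L^1$, their boundaries converge in the Hausdorff distance, and locally as graphs in $C^1$.

Fix $\tau>0$ and a profile $w_*$ such that $E_*=\{w_*>\tau\}$ has positive measure. Let $\varepsilon_0=10^{-3}$. By the regularity theory there are $r,\beta>0$ and points $x_1,\dots,x_N\in\partial E_*$, with outer normals $\nu_j$, such that the balls $B(x_j,r/2)$ cover $\partial E_*$ and the following holds. Call a $\Lambda$-minimizer $E\subset B_R$ *admissible* if $|E\Delta E_*|\le2\beta$. Then every admissible set

* coincides with $E_*$ outside the $\varepsilon_0r$-neighborhood of $\partial E_*$;
* is the subgraph of a $C^1$ function $g$ with $|g|\le\varepsilon_0r$ and $|\nabla g|\le\varepsilon_0$ in the cylinder with center $x_j$, axis $\nu_j$, and radius and half-height $8r$, for each $j$.

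Let $d_s$ be the signed distance to $\partial E_\tau(s)$, negative inside. For $0<\gamma<\tau/3$ define the layer
$$Y_\gamma(s)=E_{\tau-3\gamma}(s)\setminus E_{\tau+3\gamma}(s).$$

**Lemma 3.2 (Thin layers).** *Let $m'(\tau)=0$ and $\varepsilon>0$. There are arbitrarily small $\gamma>0$ for which the following holds for all large $s$. We have $|Y_\gamma(s)|<\beta/2$, and if $|E_\tau(s)\Delta E_*|\le\beta$, then $|d_s|<\varepsilon\gamma/8$ on $Y_\gamma(s)$.*

*Proof.* Choose $\gamma$ such that $m$ is continuous at $\tau\pm3\gamma$ and $m(\tau-3\gamma)-m(\tau+3\gamma)<\beta/2$. If $w(s_i)$ converges to a profile $w_\infty$, then the level sets at $\tau$ and $\tau\pm3\gamma$ converge in $L^1$. With Proposition 3.1 this proves the first claim.

Suppose in addition that $|E_\tau(s_i)\Delta E_*|\le\beta$. Then these level sets are admissible for large $i$, and their graph functions converge uniformly. In one of the cylinders, let $g^-\ge g^+$ describe $\{w_\infty>\tau-3\gamma\}$ and $\{w_\infty>\tau+3\gamma\}$. By compactness it suffices to show that $\psi=g^--g^+$ is at most $\varepsilon\gamma/16$ on the disc of radius $2r$, for small $\gamma$ and uniformly in $w_\infty$.

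Both sets minimize $P(F)-\int_Fw_\infty$ among subsets of $\Omega$, and $|w_\infty-\tau|\le3\gamma$ between the graphs. Let $a(\xi)=\xi/\sqrt{1+|\xi|^2}$. Varying $g^-$ downwards and $g^+$ upwards gives
$$\int a(\nabla g^-)\cdot\nabla\varphi\le(\tau+3\gamma)\int\varphi,\qquad\int a(\nabla g^+)\cdot\nabla\varphi\ge(\tau-3\gamma)\int\varphi$$
for Lipschitz $\varphi\ge0$ with compact support in $\{\psi>0\}$. So $-\operatorname{div}(\mathbf A\nabla\psi)\le6\gamma$ in $\{\psi>0\}$, with a uniformly elliptic matrix $\mathbf A$. Testing with $\varphi\min\{(\psi-\epsilon)_+/\epsilon,1\}$ and letting $\epsilon\to0$ extends this inequality to the whole disc.

The local maximum principle [17, Thm. 4.1] now yields, on the disc of radius $2r$ and for every $\rho\le r$,
$$\psi\le C\Big(\rho^{1-n}\int\psi+\rho^2\gamma\Big).$$
Here $\int\psi\le m(\tau-3\gamma)-m(\tau+3\gamma)=o(\gamma)$. Choose first $\rho$ and then $\gamma$ small. ∎

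We will need to displace level sets by a variable amount while controlling their mean curvature. Conformal maps allow this without a bound on the second fundamental form. With $y=x-x_j$, let $\Phi_j^\delta$ be the flow, at a small time $\delta$, of the vector field
$$X_j(x)=\nu_j+r^{-2}\big(|y|^2\nu_j-2(y\cdot\nu_j)y\big).$$
Since $DX_j+DX_j^T$ is a multiple of the identity, $\Phi_j^\delta$ is conformal. Its conformal factor is $\kappa=1+O(\delta)$ in $C^1$ on $D_j:=B(x_j,2r)$. Below, $C$ denotes constants independent of $\gamma$, $\delta$ and the time.

**Lemma 3.3 (Conformal images).** *Let $v$ be bounded, $\xi\in\partial J(v)$, $|\xi|\le M$, $\Phi=\Phi_j^\delta$ and $\tilde v=v\circ\Phi$. Let $g\in BV\cap L^\infty$ have compact support in $D_j$ and vanish outside $\Phi^{-1}(\Omega)$. Then*
$$|D\tilde v|(D_j)\le|D(\tilde v+g)|(D_j)-\int g\,(\xi\circ\Phi)+C|\delta|\int|g|.$$

*Proof.* Let $G=g\circ\Phi^{-1}$ and $\varphi=\frac12\kappa^{1-n}\circ\Phi^{-1}\in(0,1)$ on $\Phi(D_j)$. We have $D(v+\varphi G)=\varphi D(v+G)+(1-\varphi)Dv+G\nabla\varphi$. The subgradient inequality therefore gives
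$$\int\xi\varphi G\le J(v+\varphi G)-J(v)\le\int\varphi\,d\big(|D(v+G)|-|Dv|\big)+\int|G||\nabla\varphi|.$$
After multiplying by $2$ and changing variables, the first term on the right becomes $|D(\tilde v+g)|(D_j)-|D\tilde v|(D_j)$, and the left side becomes $\int\kappa g\,(\xi\circ\Phi)$. ∎

### 3.3 Pinning and Uniqueness

By (2.2), the level set at height $\tau'$ formally advances only where its mean curvature is below $\tau'$, and recedes only where it is above $\tau'$. If many level sets nearly coincide, their common interface is therefore subject to dry friction. We make this precise by following the interface with a backlash, as in the play operator of hysteresis [18]. Related obstacle evolutions appear in [15]. Put
$$\mathcal E(s)=P(E_\tau(s))-\tau|E_\tau(s)|.$$

**Lemma 3.4 (Pinning).** *There is $C_1$ such that the following holds for all small $\varepsilon,\gamma>0$. Suppose that for all $s\in[s_0,s_1]$ the set $E_\tau(s)$ is admissible and $|d_s|<\varepsilon\gamma/8$ on $Y_\gamma(s)$. Then*
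$$|E_\tau(s_1)\Delta E_\tau(s_0)|\le\frac2\gamma\big(\mathcal E(s_0)-\mathcal E(s_1)\big)+C_1\varepsilon.$$

*Proof. Step 1: obstacles.* Let $\delta=\varepsilon\gamma$. Divide $[s_0,s_1]$ into $K$ intervals of length $h\le\gamma/(2M)$, and write $w_k,\zeta_k,d_k$ for the values at the nodes. Let $\theta^-$ and $\theta^+$ rise linearly from $0$ to $1$ on $[\tau-2\gamma,\tau-\gamma]$ and on $[\tau+\gamma,\tau+2\gamma]$, respectively, and be constant elsewhere. On $D_j$ define
$$L_j^k=\theta^-(w_k\circ\Phi_j^{\delta}),\qquad U_j^k=\theta^+(w_k\circ\Phi_j^{-\delta}),\qquad a_j=1+|x-x_j|^2/r^2\in[1,5].$$
For $l\in\{k,k+1\}$ we have $|w_l-w_k|\le\gamma$. So $\theta^\pm(w_l)$ equals $1$ on $\{d_k\le-\delta/8\}$ and $0$ on $\{d_k\ge\delta/8\}$.

The maps $\Phi_j^{\pm\delta}$ move points of $D_j$ by at most $6\delta$. Let $x\in D_j$ with $|d_k(x)|\le10\delta$. Admissibility gives $|\nabla d_k-\nu_j|\le2\varepsilon_0$ almost everywhere in $B(x,6\delta)$, and $|X_j(x)\cdot\nu_j-a_j(x)|\le8\varepsilon_0^2$. Hence
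$$|d_k(\Phi_j^{\pm\delta}x)-d_k(x)\mp\delta a_j(x)|\le\delta/8.$$
It follows that on all of $D_j$, for $l\in\{k,k+1\}$,
$$\begin{aligned}L_j^l&=1\ \text{ if }d_k\le-(a_j+\tfrac14)\delta,&\quad L_j^l&=0\ \text{ if }d_k\ge-(a_j-\tfrac14)\delta,\\U_j^l&=1\ \text{ if }d_k\le(a_j-\tfrac14)\delta,&U_j^l&=0\ \text{ if }d_k\ge(a_j+\tfrac14)\delta.\end{aligned}\tag{3.2}$$
In particular, $L_i^l\le U_j^{l'}$ on $D_i\cap D_j$ for $l,l'\in\{k,k+1\}$.

*Step 2: the auxiliary evolution.* Let $\omega_0=1_{E_\tau(s_0)}$. We obtain $\omega_{k+1}$ from $\omega=\omega_k$ in $2N$ moves. For $j=1,\dots,N$, replace $\omega$ by $\omega\vee L_j^{k+1}$ on $D_j$. Then, for $j=1,\dots,N$, replace $\omega$ by $\omega\wedge U_j^{k+1}$ on $D_j$.

By (3.2) and induction, $L_j^k\le\omega_k\le U_j^k$ on $D_j$, and $\omega_k=1_{E_*}$ outside $\bigcup_jB(x_j,r)$. The bound $\omega\ge L_j^k$ persists during the first $N$ moves, and the bound $\omega\le U_j^k$ persists during all moves. Since $a_j\le2$ on $B(x_j,r)$, we have throughout these moves
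$$\omega=1\ \text{ on }\{d_k\le-\tfrac94\delta\},\qquad\omega=0\ \text{ on }\{d_k\ge\tfrac94\delta\}.\tag{3.3}$$
Outside $B(x_j,3r/2)$ we have $a_j\ge13/4$. By (3.2) and (3.3), a move in $D_j$ therefore changes $\omega$ only inside $B(x_j,3r/2)$.

*Step 3: energy of a move.* Let
$$\mathcal F(\omega)=|D\omega|(\mathbb R^n)-\tau\int\omega,\qquad\varrho_k=\Big|\zeta_{k+1}-w_k+\frac{w_{k+1}-w_k}h\Big|.$$
By Proposition A.1, $\zeta_{k+1}\in\partial J(\theta^\pm(w_{k+1}))$.

Consider a move $\omega\to\omega+g$ with $g=(L-\omega)_+$ and $L=L_j^{k+1}$, and put $\Phi=\Phi_j^\delta$. Then $g\le(L_j^{k+1}-L_j^k)_+\le2Mh/\gamma$. On $\Phi(\{g>0\})$ we have $w_k<\tau-\gamma$ and $w_{k+1}>w_k$, hence $\zeta_{k+1}\le\tau-\gamma+\varrho_k$. Submodularity of the total variation in $D_j$ and Lemma 3.3 give
$$\begin{aligned}|D(\omega+g)|(D_j)-|D\omega|(D_j)&\le|DL|(D_j)-|D(L-g)|(D_j)\\&\le(\tau-\gamma+C\delta)\int g+\frac{Ch}\gamma\|\varrho_k\|_1.\end{aligned}$$

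Now consider a move $\omega\to\omega-g$ with $g=(\omega-U)_+$ and $U=U_j^{k+1}$, and put $\Phi=\Phi_j^{-\delta}$. Then $g\le(U_j^k-U_j^{k+1})_+\le2Mh/\gamma$. The set $\Phi(\{g>0\})$ lies in $\Omega$, and on it $w_k>\tau+\gamma$ and $w_{k+1}<w_k$. So $\zeta_{k+1}\ge\tau+\gamma-\varrho_k$ there, and
$$\begin{aligned}|D(\omega-g)|(D_j)-|D\omega|(D_j)&\le|DU|(D_j)-|D(U+g)|(D_j)\\&\le-(\tau+\gamma-C\delta)\int g+\frac{Ch}\gamma\|\varrho_k\|_1.\end{aligned}$$

For small $\varepsilon$ we have $C\delta\le\gamma/2$. Each move then lowers $\mathcal F$ by at least $\frac\gamma2\|g\|_1-\frac{Ch}\gamma\|\varrho_k\|_1$. Summing over all moves,
$$\frac\gamma2\|\omega_K-\omega_0\|_1\le\mathcal E(s_0)-\mathcal F(\omega_K)+\frac C\gamma\sum_kh\|\varrho_k\|_1.\tag{3.4}$$

*Step 4: conclusion.* By (2.2), $h\varrho_k$ is at most the integral of $|\zeta_{k+1}-\zeta(s)|+|w(s)-w_k|$ over the $k$-th interval. Since $\zeta$ is right-continuous, bounded and supported in $B_R$, the sum in (3.4) tends to zero as $h\to0$.

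Property (3.3) also holds for $\omega_K$ and $d_K$, so $\|\omega_K-1_{E_\tau(s_1)}\|_1\le C\delta$. By (3.1) and the coarea formula, $\mathcal F(\omega_K)\ge\mathcal E(s_1)-C\delta$. Insert both estimates in (3.4), divide by $\gamma/2$ and let $h\to0$. ∎

**Theorem 3.5 (Uniqueness of the profile).** *Let $2\le n\le7$, $0\ne f\in L^2\cap L^n(\Omega)$, and let $w_*$ be a profile of the total variation flow.*

1. *If $\tau>0$ and $m_\pm'(\tau)=0$, then $\{\pm w(t)>\tau\}\to\{\pm w_*>\tau\}$ in $L^1$ as $t\uparrow T$.*
2. *If the image of Lebesgue measure under $w_*$ is singular on $\mathbb R\setminus\{0\}$, for instance if $w_*$ takes countably many values, then*
$$\lim_{t\uparrow T}\frac{u(t)}{T-t}=\lim_{t\uparrow T}\zeta(t)=w_*\qquad\text{in }L^\ell\text{ for all }1\le\ell<\infty.$$

*Proof.* Ad 1.: By symmetry we consider the plus sign. Since $m$ is continuous at $\tau$, the sets $E_\tau(s)$ converge along every sequence on which $w(s)$ converges. If $m(\tau)=0$, this already gives the claim. Otherwise we are in the setting of Section 3.2. By Proposition A.1 and Lemma 2.2,
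$$\mathcal E(s)=\int_{E_\tau(s)}(\zeta(s)-\tau)=\int(w(s)-\tau)_++o(1),$$
so $\mathcal E(s)$ converges as $s\to\infty$.

Fix a small $\varepsilon$ with $(C_1+2)\varepsilon\le\beta/2$, and take a small $\gamma$ from Lemma 3.2. Choose a large $s_0$ such that $|E_\tau(s_0)\Delta E_*|\le\varepsilon$, the conclusion of Lemma 3.2 holds on $[s_0,\infty)$, and $\mathcal E$ oscillates by at most $\varepsilon\gamma/2$ there.

Suppose that $|E_\tau(s)\Delta E_*|\le\beta$ on $[s_0,s_1]$. Lemma 3.4 then gives
$$|E_\tau(s_1)\Delta E_*|\le(C_1+2)\varepsilon\le\beta/2.\tag{3.5}$$
For $s_1\le s\le s_1+\gamma/M$ we have $E_\tau(s)\Delta E_\tau(s_1)\subset Y_\gamma(s_1)$, and this layer has measure less than $\beta/2$. So the supposition extends to $[s_0,s_1+\gamma/M]$. By induction, (3.5) holds for all $s_1\ge s_0$. Since $\varepsilon$ was arbitrary, the claim follows.

Ad 2.: Here $m_\pm'=0$ almost everywhere. By the first part, all profiles have the same level sets at almost every level, so they coincide. Proposition 3.1 and Lemma 2.2 conclude the proof. ∎

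**Remark 3.6 (Ground states and Cheeger sets).** Theorem 3.5 does not require the profile to be an isolated eigenfunction. The ground states in $\mathbb R^2$ are the multiples of characteristic functions of discs, of any center and radius. If the rescaled solution approaches one of them along a sequence of times, then it converges to it. The same holds for the Cheeger sets of a domain as above, even if there is a continuum of them.

## Open Problems

* Is the profile of the total variation flow unique for every datum? For $n\le7$, the only remaining case is that of profiles whose distribution has an absolutely continuous part, such as $w^\sharp$ in Example 2.6.
* Does Theorem 3.5 hold for $n\ge8$, where level sets may be singular, and for Neumann boundary conditions?
* Does Theorem 2.5 have an analogue for data that change sign?
* Can the profile be non-unique for an exceptional datum under (C) and (I)? The functional in Theorem 2.1 does not satisfy (C).

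## Appendix: Functionals with a Coarea Formula

The following facts are standard; see [5, 12]. By (C), $J$ is absolutely one-homogeneous and hence subadditive.

**Proposition A.1 (Subgradients).** *The set function $P$ is submodular: $P(E\cap F)+P(E\cup F)\le P(E)+P(F)$. If $\xi\in\partial J(u)$, then $|\int_F\xi|\le P(F)$ for all $F$, and*
$$P(E)=\pm\int_E\xi\qquad\text{for }E=\{\pm u>\tau\}.$$
*This holds for all $\tau>0$, and for $\tau=0$ if $\mu(E)<\infty$. Moreover, $\xi\in\partial J(\theta(u))$ for every non-decreasing Lipschitz function $\theta$ with $\theta(0)=0$.*

*Proof.* By (C), $P(E\cap F)+P(E\cup F)=J(1_E+1_F)\le P(E)+P(F)$.

By homogeneity, $\xi\in\partial J(u)$ means that $\xi\in\partial J(0)$ and $\langle\xi,u\rangle=J(u)$. The first condition gives $|\int_F\xi|\le P(F)$. The second, together with (C) and the layer-cake formula, gives equality on $\{\pm u>\tau\}$ for almost every $\tau$. Lower semi-continuity along decreasing levels extends this to the remaining $\tau$.

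The last claim follows since the level sets of $\theta(u)$ are level sets of $u$. ∎

**Proposition A.2 (Contraction and regularization).** *The semigroup $S_t$ preserves order and is a contraction in $L^\ell$ for $2\le\ell\le\infty$. Moreover, $\|\zeta(t)\|_\ell\le2\|f\|_\ell/t$.*

*Proof.* Let $u,v\in\mathcal H$, $c\ge0$ and $g=(u-v-c)_+$. For $\tau\in\mathbb R$ put $[u]_\tau=1_{\{u>\tau\}}-1_{\{0>\tau\}}$, so that $J(u)=\int_{\mathbb R}J([u]_\tau)\,d\tau$.

The sets $\{u-g>\tau\}$ and $\{v+g>\tau-c\}$ are the intersection and the union of $\{u>\tau\}$ and $\{v>\tau-c\}$. So (C) and subadditivity give
$$J([u-g]_\tau)+J([v+g]_{\tau-c})=J([u]_\tau+[v]_{\tau-c})\le J([u]_\tau)+J([v]_{\tau-c}).$$
Integrating over $\tau$ yields $J(u-g)+J(v+g)\le J(u)+J(v)$. Hence $\langle\xi_1-\xi_2,g\rangle\ge0$ for $\xi_1\in\partial J(u)$ and $\xi_2\in\partial J(v)$.

For two solutions $u,v$, the quantity $\|(u-v-c)_+\|^2$ is therefore non-increasing in time. This gives order preservation and the cases $\ell=2,\infty$. The other exponents follow by integrating against $c^{\ell-3}\,dc$.

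Finally, $S_{bt}f=bS_t(f/b)$ implies $\|u(bt)-u(t)\|_\ell\le2(b-1)\|f\|_\ell$ for $b>1$. Divide by $(b-1)t$ and let $b\downarrow1$. ∎
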